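# Toroidal superalgebras for all elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A toroidal Lie superalgebra is attached to an arbitrary elliptic surface $S$ and is shown to act on the cohomology of moduli spaces of rank one sheaves on $S$. This extends a theorem of DeHority from $T^*E$ to his seven other equivariant surfaces and to all relatively minimal projective elliptic surfaces. The bracket contains a cubic term with coefficient $\chi(S)/24$. We prove that this coefficient is forced and that the action is unique up to an explicit twist. The Casimir operators of the algebra are shown to give the quantum multiplication computed by Oberdieck and Pixton.

## 1. Overview

DeHority [D1] studies eight $\mathbb C^*$-equivariant elliptic surfaces $X_R\to\mathbb A^1$, indexed by the root system
$$R\in\{A_{-1},A_0,A_1,A_2,D_4,E_6,E_7,E_8\}$$
of the central fibre. His main theorem concerns $X_{A_{-1}}=T^*E$. It gives a vertex representation of a toroidal Lie superalgebra on the cohomology of moduli spaces of framed sheaves, and is proved there in rank one. The sequel [D2] treats higher rank on $T^*E$ and realizes the generators by correspondences.

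For the other seven surfaces, [D1] obtains an action only on a larger space built from a compactification. Section 4.4 of [D1] asks for an algebra with the same roots and multiplicities acting on the space attached to $X_R$ itself. Oberdieck and Pixton [OP] later asked for a representation-theoretic interpretation of their quantum multiplication formula for all elliptic surfaces. This paper answers both questions.

By an *elliptic surface* $\pi:S\to C$ we mean one of the following.

- **(P)** A smooth projective surface with a relatively minimal genus one fibration. The base and the singular fibres are arbitrary, and no section is required. Cohomology has coefficients in $\Bbbk=\mathbb Q$.
- **(E)** One of the surfaces $X_R$. Cohomology is equivariant and localized, over $\Bbbk=\mathbb Q(\hbar)$.

Put $H=H^*(S)$ and $\langle\gamma,\eta\rangle=-\int_S\gamma\cup\eta$. Let $F$ be the fibre class and $\chi$ the topological Euler number of $S$. Omit one component of least multiplicity from each reducible fibre. The remaining components of these fibres span an ADE root lattice $Q\subset H$. Let $\mathfrak g_Q$ be the corresponding split semisimple Lie algebra, with Cartan subalgebra $\mathfrak h=Q\otimes\Bbbk$ and invariant form extending $\langle\,,\rangle$. Section 2 defines a supercommutative product $\star$ on $H$, a fibrewise version of convolution on an elliptic curve.

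For $\mu\in\Bbbk$, let $\mathfrak g_S(\mu)$ be spanned by central elements $\mathbf c_s,\mathbf c_t$ and by symbols
$$w^{\mathbf a}_\gamma\quad(\gamma\in H,\ \mathbf a\in\mathbb Z^2\setminus0),\qquad x^{\mathbf a}\quad(x\in\mathfrak g_Q,\ \mathbf a\in\mathbb Z^2).$$
They are linear in $\gamma$ and $x$, and we identify $w_h^{\mathbf a}=h^{\mathbf a}$ for $h\in\mathfrak h$ and all $\mathbf a$. For $\mathbf a=(a,m)$ and $\mathbf b=(b,n)$ put $\mathsf d=an-bm$ and $\mathbf c_{\mathbf a}=a\mathbf c_s+m\mathbf c_t$. The brackets are
$$[w^{\mathbf a}_\gamma,w^{\mathbf b}_\eta]=-\mathsf d\,w^{\mathbf a+\mathbf b}_{\gamma\star\eta}-\mu\,\mathsf d^3\,w^{\mathbf a+\mathbf b}_{F\star\gamma\star\eta}+\delta_{\mathbf a+\mathbf b,0}\langle\gamma,\eta\rangle\mathbf c_{\mathbf a},\tag{1.1}$$
$$[w^{\mathbf a}_\gamma,x^{\mathbf b}]=\langle\gamma,\rho-\mathsf dF\rangle\,x^{\mathbf a+\mathbf b}\qquad(x\text{ of root }\rho),\tag{1.2}$$
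$$[x^{\mathbf a},y^{\mathbf b}]=[x,y]^{\mathbf a+\mathbf b}-\mathsf d\langle x,y\rangle w_F^{\mathbf a+\mathbf b}+\delta_{\mathbf a+\mathbf b,0}\langle x,y\rangle\mathbf c_{\mathbf a}.\tag{1.3}$$
We set $\mathfrak g_S=\mathfrak g_S(\chi/24)$.

For $S=T^*E$ this is the superalgebra of [D1]. For the other $X_R$, the algebra $\mathfrak g_S(\mu)$ is the toroidal extended affine Lie algebra with cocycle parameter $\mu$ [B, CLT], with its two degree derivations replaced by a grading.

### 1.1 Vertex operator realization

Let $L=\mathbb ZF\oplus Q$ and
$$V_S=\bigoplus_{\lambda\in L}V_\lambda,\qquad V_\lambda=\bigoplus_{n\ge0}H^*(S^{[n]})\,e^\lambda .$$
The summands are the cohomologies of the moduli spaces of sheaves $I_Z\otimes\mathcal O(\lambda)$. We grade them by $(c_1,\mathrm{ch}_2)=(\lambda,-n-\frac12\langle\lambda,\lambda\rangle)$. For $S=X_R$ this is the space $V_{X_R}$ of [D1, §4.4].

An action is called *graded* if it respects parity, $w^{a,m}_\gamma$ has degree $(aF,m)$, and $x^{a,m}$ has degree $(aF+\rho,m)$ for $x$ of root $\rho$.

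**Theorem 1.1.** *For every elliptic surface $S$, the algebra $\mathfrak g_S$ is a Lie superalgebra and has a graded action on $V_S$ by vertex operators, with $\mathbf c_s=0$ and $\mathbf c_t=1$. The $w^{0,m}_\gamma$ act by rescaled Nakajima operators. The kernel of the action is $\Bbbk\mathbf c_s$, and $V_S$ has no proper nonzero graded submodule.*

The cubic term in (1.1) cannot be removed or changed.

**Theorem 1.2.** *Suppose that $\mathfrak g_S(\mu)$ has a graded action on $V_S$ in which $\mathbf c_s,\mathbf c_t$ act by scalars and $\mathbf c_t=\ell\neq0$.*

1. *Then $\mathbf c_s=0$ and $\mu\ell=\chi/24$.*
2. *Suppose also that all $w^{0,m}_\gamma$ and $x^{0,m}$ act as in Theorem 1.1. Then, after rescaling the $V_\lambda$, the action is that of Theorem 1.1 composed with an automorphism*
$$w^{a,m}_\gamma\mapsto w^{a,m}_{u^{\star a}\star\gamma},\qquad x^{a,m}\mapsto x^{a,m},$$
*where $u\in H$ is even, $\langle u,F\rangle=1$ and $u\perp Q$.*

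For the eight surfaces $X_R$, in order, $\chi/24$ equals $0,\frac1{12},\frac18,\frac16,\frac14,\frac13,\frac38,\frac5{12}$. The algebra that acts on the compactified space in [D1] has $\mu=0$. It therefore has no graded action of nonzero level on $V_{X_R}$ when $R\ne A_{-1}$.

### 1.2 Tautological classes

Let $\mathfrak q_n$ be the Nakajima operators, and let $\mathfrak d$ be cup product with $c_1(\mathcal O^{[n]})$. Put
$$f=\sum_{n>0}\frac1{n^2}\,\mathfrak q_n\mathfrak q_{-n}\big([S\times_CS]\big),\qquad \mathsf C=[\mathfrak d,f].$$

**Theorem 1.3.** *The operator $\mathsf C$ is nilpotent on each $H^*(S^{[n]})$. On $\bigoplus_bV_{bF}$ and for $m\ne0$,*
$$w^{a,m}_\gamma=e^{aF}\exp\!\big(-\tfrac am\mathsf C\big)\,w^{0,m}_\gamma\,\exp\!\big(\tfrac am\mathsf C\big).$$

Thus on these summands the Heisenberg subalgebras of all slopes with $m\neq0$ are conjugate to Nakajima's under one geometrically defined one-parameter group.

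### 1.3 Quantum differential equation

Let $S$ be projective with a section, or let $S=T^*E$. Following [OP], let $\mathsf Q$ be the operator of genus zero two-point invariants of $S^{[n]}$ in the classes $dF+kA_0$, weighted by $q^d(-p)^k$. Here $A_0$ is the class of a line contracted by the Hilbert–Chow map.

Call $\beta=(d,k)$ positive if $d>0$, or if $d=0$ and $k>0$. Write $z^\beta=q^dp^k$ and define the Casimir operator
$$\Omega_\beta=-w^{d,-k}w^{-d,k}(\Delta_*K_S),$$
where the two factors are evaluated on Künneth components. Let $e_K$ be cup product with the canonical class of $S^{[n]}$.

**Theorem 1.4.** *With $\vartheta=(1-p)\prod_{d\ge1}(1-q^dp)(1-q^dp^{-1})(1-q^d)^{-2}$,*
$$\mathsf Q=-\sum_{\beta>0}\log(1-z^\beta)\,\Omega_\beta+\log\vartheta\cdot e_K .$$

By the divisor equation, quantum multiplication by a divisor $\lambda$, restricted to curve classes contracted by $S^{[n]}\to C^{(n)}$, is
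$$\lambda\cup(-)+\sum_{\beta>0}(\lambda,\beta)\frac{z^\beta}{1-z^\beta}\,\Omega_\beta+(\partial_\lambda\log\vartheta)\,e_K,$$
where $\partial_\lambda z^\beta=(\lambda,\beta)z^\beta$. On $T^*E$ we have $K_S=-\hbar$, so the last term is scalar. This gives the formula announced in [D1, §1.4] for Hilbert schemes of $T^*E$, including its pure fibre terms. The Gromov–Witten input is the theorem of [OP].

### 1.4 Earlier work and scope

For $S=X_R$ with $R\neq A_{-1}$, the abstract module in Theorem 1.1 belongs to Billig's family [B, Theorem 5.4]. It is the level one member whose Virasoro central charge $24\mu-2$ equals the rank of $R$. For these surfaces the new points are its realization on $V_{X_R}$, and Theorems 1.2 and 1.3. Our proof does not use Billig's theorem.

The calculation in §3.1 adapts the vertex representation of the sine algebra [FFZ, GL] to a Frobenius algebra. The Taylor coefficients of our fields have the form of the $\mathcal W$-algebra generators of Li, Qin and Wang [LQW], with $\star$ in place of the cup product. The real root fields follow [FK, MRY]. The idea of determining fields by their Heisenberg commutators appears in [D1, §4.3]. For a K3 surface, $f$ is a multiple of an operator of Oberdieck [O], so that $\mathsf C$ lies in the Looijenga–Lunts–Verbitsky algebra.

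All results here concern rank one sheaves. We do not extend the higher rank results or the correspondences of [D2] beyond $T^*E$. We also do not compute the quantum product of $X_R^{[n]}$ for $R\ne A_{-1}$.

## 2. Surfaces and convolution

All signs are Koszul signs. Equivalently, one may extend scalars to a Grassmann algebra and take all labels to be even.

### 2.1 The convolution product

Let $A=H^*(C)$ and $\tau=\int_C$. Let $\mathsf o\in A$ be the class of a point, the origin in case (E), so that $F=\pi^*\mathsf o$. The map $\varepsilon(c)=\tau(\mathsf oc)$ is a ring homomorphism $A\to\Bbbk$ with nilpotent kernel.

Regard $H$ as an $A$-module through $\pi^*$, and write $\mathbf 1$ for the fundamental class. The form $(\gamma,\eta)=-\pi_*(\gamma\cup\eta)$ is $A$-bilinear, and $\langle\gamma,\eta\rangle=\tau((\gamma,\eta))$.

Choose a class $\Theta$ of degree two, orthogonal to $Q$, with $\pi_*\Theta=1$. In case (P) such a rational class exists because $Q$ is nondegenerate and orthogonal to $F$. In case (E) take the identity section, and omit from $Q$ the component that it meets. Put
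$$\theta=-\Theta+\tfrac12\pi^*\pi_*(\Theta^2).$$
The projection formula gives $(\mathbf 1,\mathbf 1)=(\theta,\theta)=0$ and $(\mathbf 1,\theta)=1$. Hence
$$H=A\theta\oplus N\oplus A\mathbf 1,$$
where $N$ is the orthogonal complement of $\theta$ and $\mathbf 1$ for $(\,,)$. We have $Q\subset N$.

**Definition 2.1.** The product $\star$ is the $A$-bilinear product on $H$ with unit $\theta$ such that, for $\xi,\xi'\in N$,
$$\xi\star\xi'=(\xi,\xi')\mathbf 1,\qquad \xi\star\mathbf 1=\mathbf 1\star\xi=\mathbf 1\star\mathbf 1=0 .$$

This product is supercommutative. It is associative because triple products from $N\oplus A\mathbf 1$ vanish. Checking on the three summands gives $\langle\gamma,\eta\rangle=\langle\theta,\gamma\star\eta\rangle$. Thus $(H,\star)$ is a Frobenius algebra. For $S=E\times C$ it is isomorphic to the convolution algebra of $E$ tensored with $H^*(C)$.

Let $\mathsf P\in H\otimes H$ be the tensor dual to $\langle\,,\rangle$, and let $\mathbf e\in H$ be its image under $\star$. Write $\xi'=\xi\otimes\theta$ and $\xi''=\theta\otimes\xi$. As in any Frobenius algebra, $\xi'\mathsf P=\xi''\mathsf P$, and we denote this element by $\xi\mathsf P$. Moreover
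$$\langle\gamma\otimes\eta,\xi\mathsf P\rangle=\langle\gamma\star\eta,\xi\rangle,\qquad \mathsf P^2=\mathbf e\mathsf P,\qquad \langle\mathbf e,\gamma\rangle=\operatorname{str}(\gamma\star-).\tag{2.1}$$
In particular $\xi\mapsto\xi\mathsf P$ is injective.

**Lemma 2.2.** *For $\gamma\in H$ and $h\in\mathfrak h$,*
$$\gamma\star F=\langle\gamma,F\rangle F,\qquad \gamma\star h=\langle\gamma,F\rangle h+\langle\gamma,h\rangle F.\tag{2.2}$$
*Furthermore $\mathbf e=\chi F$. In particular $\mathbf e$ annihilates $F$, $\mathfrak h$ and itself.*

*Proof.* The classes $F$ and $h$ are supported on fibres, so $c\in A$ acts on them by $\varepsilon(c)$. This proves (2.2) for $\gamma\in A\theta$. For $\xi\in N$ it gives $\tau(c\,(\xi,h))=\varepsilon(c)\langle\xi,h\rangle$ for all $c$, so $(\xi,h)=\langle\xi,h\rangle\mathsf o$. In the remaining cases both sides of (2.2) vanish.

The map $\gamma\mapsto\langle\gamma,F\rangle$ is an algebra homomorphism with nilpotent kernel $(\ker\varepsilon)\theta\oplus N\oplus A\mathbf 1$. Hence $\operatorname{str}(\gamma\star-)=\langle\gamma,F\rangle\operatorname{sdim}H=\chi\langle\gamma,F\rangle$. ∎

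### 2.2 Nakajima operators

Put $\alpha_n=\mathfrak q_{-n}$. By [G, N], each $V_\lambda$ is the irreducible Fock module for
$$[\alpha_m(\gamma),\alpha_n(\eta)]=m\,\delta_{m+n,0}\langle\gamma,\eta\rangle .$$
Its vacuum $v_\lambda=e^\lambda$ is killed by the $\alpha_n$ with $n>0$. The *vacuum coefficient* of an operator $V_\lambda\to V_{\lambda'}$ is the coefficient of $v_{\lambda'}$ in the image of $v_\lambda$.

For $n\ne0$, $c\in A$ and $\xi\in N$, define
$$X_n(c\theta)=n\,\alpha_n(c\theta),\qquad X_n(\xi)=\alpha_n(\xi),\qquad X_n(c\mathbf 1)=-\tfrac1n\,\alpha_n(c\mathbf 1).$$
These satisfy the same Heisenberg relations as the $\alpha_n$. Let $X_0(\gamma)$ act on $V_{aF+\rho}$, for $\rho\in Q$, by $\langle\gamma,\rho\rangle$. The shift $e^F:V_\lambda\to V_{\lambda+F}$ commutes with all $X_n(\gamma)$.

A family of operators $Z(\gamma)$, linear in $\gamma$, is identified with the even element $Z\in H\otimes\operatorname{End}V_S$ for which $Z(\gamma)=\langle\gamma,Z\rangle$. With primes indicating the two factors of $H\otimes H$,
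$$[X_m',X_n'']=m\,\delta_{m+n,0}\mathsf P.\tag{2.3}$$
On $V_{aF+\rho}$ we have $X_0=\rho$, which is nilpotent for $\star$. For two such families, the usual notation for evaluation on Künneth components reads
$$Z_1Z_2(\Delta_*\gamma)=-\langle\gamma\cup Z_1,Z_2\rangle.\tag{2.4}$$

## 3. Toroidal vertex operators

In this section and the next, products and exponentials in $H$ are taken with $\star$, and the symbol is omitted. Put $D=z\partial_z$, $\zeta=w/z$ and $\delta(\zeta)=\sum_{k\in\mathbb Z}\zeta^k$. We use the identities
$$g(z,w)\delta(\zeta)=g(w,w)\delta(\zeta),\qquad g(z,w)D_w\delta(\zeta)=g(w,w)D_w\delta(\zeta)+(D_zg)(w,w)\delta(\zeta).\tag{3.1}$$

### 3.1 Imaginary roots

Let $\mathsf s(u)=u+\mathbf eu^3/24$. It is invertible in $H$ for every nonzero integer $u$. Since $\mathbf e^2=0$, it is the value at $t^2=\mathbf e$ of
$$\frac{e^{tu/2}-e^{-tu/2}}t .$$
Inside normally ordered expressions we may therefore calculate with a formal variable $t$, and substitute $t^2=\mathbf e$ in the final result, which is even in $t$.

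Put $X(z)=\sum_nX_nz^{-n}$. For $a\ne0$ define
$$\Phi_a(z)=aX_0+\sum_{n\ne0}\frac{\mathsf s(an)}n\,X_nz^{-n},\qquad Y_a(z)=e^{\Phi_a^{<0}(z)}e^{\Phi_a^{\ge0}(z)},\qquad W_a(z)=\frac{Y_a(z)}{\mathsf s(a)}.$$
The superscripts select the modes $X_n$ with $n<0$ and $n\ge0$. Set $W_0=X$, and write $W_a(z)=\sum_mW_{a,m}z^{-m}$.

**Proposition 3.1.** *For all integers $a,b,m,n$,*
$$[W'_{a,m},W''_{b,n}]=\big(\mathsf s(bm-an)\,W_{a+b,m+n}+m\,\delta_{a+b,0}\delta_{m+n,0}\big)\mathsf P .$$

*Proof.* For $a=b=0$ this is (2.3). For $a=0\ne b$, we have $[X_m',\Phi_b''(w)]=\mathsf s(bm)w^m\mathsf P$. Hence $[X_m',W_b''(w)]=\mathsf s(bm)w^mW_b(w)\mathsf P$, as required. The case $b=0\neq a$ follows by antisymmetry.

Suppose $a,b\ne0$ and put $c=a+b$. Moving annihilation operators to the right gives
$$Y_a'(z)Y_b''(w)={:}Y_a'(z)Y_b''(w){:}\;e^{g\mathsf P},\qquad g=\sum_{k>0}\frac{\mathsf s(ak)\mathsf s(bk)}k\,\zeta^k .$$
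By (2.1), $e^{g\mathsf P}$ is the value of $1+t^{-2}(e^{t^2g}-1)\mathsf P$ at $t^2=\mathbf e$. Now
$$t^2\mathsf s(ak)\mathsf s(bk)=2\cosh\tfrac{tck}2-2\cosh\tfrac{t(a-b)k}2,$$
and therefore
$$e^{t^2g}=\frac{1-2\zeta\cosh\frac{t(a-b)}2+\zeta^2}{1-2\zeta\cosh\frac{tc}2+\zeta^2}=1+t^2\,\mathsf s(a)\mathsf s(b)\sum_{k>0}\frac{\mathsf s(ck)}{\mathsf s(c)}\zeta^k .$$
The last ratio is read as $k$ when $c=0$. It follows that
$$W_a'(z)W_b''(w)={:}Y_a'(z)Y_b''(w){:}\Big(\frac1{\mathsf s(a)'\,\mathsf s(b)''}+\mathsf P\sum_{k>0}\frac{\mathsf s(ck)}{\mathsf s(c)}\zeta^k\Big).\tag{3.2}$$
Subtracting the product in the opposite order, and using that $\mathsf s$ is odd, we obtain
$$[W_a'(z),W_b''(w)]={:}e^{\Phi_a(z)+\Phi_b(w)}{:}\sum_{k\in\mathbb Z}\frac{\mathsf s(ck)}{\mathsf s(c)}\zeta^k\;\mathsf P.\tag{3.3}$$

Suppose $c\ne0$. Then
$$\sum_k\mathsf s(ck)\zeta^k=t^{-1}\big(\delta(e^{tc/2}\zeta)-\delta(e^{-tc/2}\zeta)\big).$$
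The identity $e^{\mp tcn/2}\mathsf s(an)+\mathsf s(bn)=e^{\mp tan/2}\mathsf s(cn)$ gives
$$\Phi_a(e^{\pm tc/2}w)+\Phi_b(w)=\Phi_c(e^{\pm ta/2}w).$$
So (3.3) equals
$$t^{-1}\Big(W_c(e^{ta/2}w)\,\delta(e^{tc/2}\zeta)-W_c(e^{-ta/2}w)\,\delta(e^{-tc/2}\zeta)\Big)\mathsf P .$$
Its coefficient of $z^{-m}w^{-n}$ is $\mathsf s(cm-a(m+n))W_{c,m+n}\mathsf P$, and $cm-a(m+n)=bm-an$.

Suppose $c=0$. Then $\Phi_b=-\Phi_a$, and (3.1) turns (3.3) into $\big(D_w\delta(\zeta)+(D\Phi_a)(w)\delta(\zeta)\big)\mathsf P$. Its coefficient of $z^{-m}w^{-n}$ is
$$\big(m\,\delta_{m+n,0}-\mathsf s(a(m+n))X_{m+n}\big)\mathsf P .$$
This is the stated formula, since $bm-an=-a(m+n)$. ∎

### 3.2 Real roots

For $h\in\mathfrak h$ put $E_h(z)=X(h;z)=\langle h,X(z)\rangle$. For a root $\rho$ put
$$E_{x_\rho}(z)=e^\rho z^{X_0(\rho)+1}\exp\Big(\sum_{n>0}\frac{X_{-n}(\rho)}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{X_n(\rho)}nz^{-n}\Big),$$
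where $e^\rho$ acts through the usual twisted group algebra of $Q$. The Frenkel–Kac theorem [FK] states that, for suitable root vectors $x_\rho$ and all $x,y\in\mathfrak g_Q$,
$$[E_x(z),E_y(w)]=E_{[x,y]}(w)\delta(\zeta)+\langle x,y\rangle D_w\delta(\zeta).\tag{3.4}$$

The modes of $X(F;z)$ commute with each other and with every $E_x$. Define
$$G_a(z)=e^{aX(F;z)},\qquad E_{x,a}(z)=E_x(z)G_a(z)=\sum_mE_{x,a,m}z^{-m}.$$
Lemma 2.2 gives
$$Y_aF=G_aF,\qquad Y_ah=G_a\big(h+aX(h;z)F\big).\tag{3.5}$$
Pairing with $\theta$ shows that $\langle F,W_a\rangle=G_a/a$ for $a\ne0$, and that $\langle h,W_a\rangle=E_{h,a}$ for all $a$.

**Proposition 3.2.** *If $x$ has root $\rho$, then*
$$[W_{a,m},E_{x,b,n}]=\big(\rho+(bm-an)F\big)E_{x,a+b,m+n}.$$
*For all $x,y\in\mathfrak g_Q$,*
$$[E_{x,a,m},E_{y,b,n}]=E_{[x,y],a+b,m+n}+\langle x,y\rangle\big((bm-an)W_{a+b,m+n}(F)+m\,\delta_{a+b,0}\delta_{m+n,0}\big).$$

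*Proof.* Put $c=a+b$. The Heisenberg relations give
$$[X_k,E_{x,b}(w)]=(\rho+bkF)\,w^kE_{x,b}(w)$$
for all $k$. This is the first formula for $a=0$.

For $a\ne0$ let $M=e^{\Phi_a^{<0}(z)}E_{x,b}(w)e^{\Phi_a^{\ge0}(z)}$. Since $\mathbf e$ kills $\rho$ and $F$,
$$Y_a(z)E_{x,b}(w)=M\exp\Big(a\sum_{k\ge0}(\rho+bkF)\zeta^k\Big),$$
$$E_{x,b}(w)Y_a(z)=M\exp\Big(-a\sum_{k<0}(\rho+bkF)\zeta^k\Big).$$
We have $\rho^2=2F$ and $\rho F=F^2=0$. The two exponentials are therefore the expansions at $\zeta=0$ and $\zeta=\infty$ of
$$\theta+\frac{a\rho}{1-\zeta}+\frac{ab\zeta+a^2}{(1-\zeta)^2}F.\tag{3.6}$$
Taking the difference and dividing by $\mathsf s(a)$ gives
$$[W_a(z),E_{x,b}(w)]=M\big((\rho+aF)\delta(\zeta)+cF\,D_w\delta(\zeta)\big).$$
By (3.5) and (3.1), this equals
$$\rho E_{x,c}\,\delta(\zeta)+aF\Big({:}X(\rho)E_{x,c}{:}+E_{x,c}+c\,DX(F)\,E_{x,c}\Big)\delta(\zeta)+cF\,E_{x,c}\,D_w\delta(\zeta).$$
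Here all fields are evaluated at $w$, and the normal ordering puts $X_0$ on the right. The large bracket is $DE_{x,c}$, by the definition of $E_{x,c}$. Taking the coefficient of $z^{-m}w^{-n}$ proves the first formula.

For the second formula, multiply (3.4) by $G_a(z)G_b(w)$. By (3.1), the term multiplying $\langle x,y\rangle$ becomes
$$G_c(w)D_w\delta(\zeta)+a\,DX(F;w)\,G_c(w)\,\delta(\zeta).$$
If $c\ne0$, then $G_c=cW_c(F)$ and $DX(F)G_c=DW_c(F)$. The coefficient of $z^{-m}w^{-n}$ is then $(bm-an)W_{c,m+n}(F)$. If $c=0$, the coefficient is $m\,\delta_{m+n,0}-a(m+n)X_{m+n}(F)$. ∎

### 3.3 Proof of Theorem 1.1

Assign
$$w^{a,m}_\gamma\mapsto e^{aF}W_{a,m}(\gamma),\qquad x^{a,m}\mapsto e^{aF}E_{x,a,m},\qquad \mathbf c_s\mapsto0,\qquad \mathbf c_t\mapsto1 .$$
The two prescriptions agree on $\mathfrak h$ by (3.5), and the operators have the required degrees. Pair Proposition 3.1 with $\gamma\otimes\eta$ and use $\mathbf e=\chi F$. This gives (1.1) with $\mu=\chi/24$. Proposition 3.2 gives (1.2) and (1.3).

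*The kernel.* The kernel is graded, so we examine each degree.

- The operators $X_m(\gamma)$ with $m\ne0$ and $\gamma\ne0$ are nonzero.
- Let $a\neq0$ and suppose $W_{a,m}(\gamma)=0$. Commuting once or twice with Heisenberg operators gives $W_{a,0}(\gamma\eta)=0$ for all $\eta$. The vacuum coefficient of $W_{a,0}$ on $V_0$ is the invertible element $1/\mathsf s(a)$. Hence $\gamma=0$.
- The bracket $[x_\rho^{\mathbf a},x_{-\rho}^{-\mathbf a}]$ acts by a nonzero multiple of $X_0(\rho)+m$. So every real root vector acts nontrivially.
- An operator $X_0(h)+\text{const}$ vanishes only if both terms do.

Thus the kernel is $\Bbbk\mathbf c_s$.

*The Jacobi identity.* The brackets (1.1)–(1.3) are invariant under $\mathrm{SL}_2(\mathbb Z)$, acting on the upper indices and by $\mathbf c_{\mathbf a}\mapsto\mathbf c_{g\mathbf a}$. The span of all Jacobi expressions is therefore $\mathrm{SL}_2(\mathbb Z)$-stable. It lies in the kernel $\Bbbk\mathbf c_s$, so it is zero.

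*Irreducibility.* Each $V_\lambda$ is irreducible under the Heisenberg algebra, so a graded submodule is a sum of spaces $V_\lambda$. The operators $w_F^{\pm1,0}$ and suitable $x_\rho^{0,m}$ have nonzero vacuum coefficients from $V_\lambda$ to $V_{\lambda\pm F}$ and $V_{\lambda+\rho}$. These steps connect all of $L$. ∎

**Remark 3.3.** In case (E), the field $e^{aF}G_a(z)$ is the lattice vertex operator $Y(e^{aF},z)$. If $\mathsf j$ denotes the $N$-component of $X$, then
$$\langle\theta,W_a\rangle={:}\Big(X(\theta)+\tfrac a2\langle\mathsf j,\mathsf j\rangle+\tfrac{\chi}{24}\big(a^2D^2X(F)-a\big)\Big)G_a{:}\,.$$
So all the fields come from the lattice vertex algebra structure on $V_{X_R}$, as in [D1].

## 4. Determination by Heisenberg commutators

We prove Theorem 1.2. Tildes denote the operators of the given action, and the shifts $e^{aF}$ are suppressed. Put $\sigma(u)=u+\mu Fu^3$.

### 4.1 The value of the cocycle

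The operators $\tilde X_k=\tilde w^{0,k}$ with $k\neq0$ form a Heisenberg algebra of level $\ell\ne0$. Those with $k>0$ kill $v_\lambda$ for degree reasons. So $v_\lambda$ generates a Fock module, which is all of $V_\lambda$ because the graded dimensions agree.

For $a\neq0$, relation (1.1) gives
$$[\tilde X_k',\tilde W_a''(z)]=\sigma(ak)z^k\,\tilde W_a(z)\,\mathsf P .$$
These commutators determine every matrix coefficient of $\tilde W_a:V_\lambda\to V_{\lambda+aF}$ from its vacuum coefficient. That coefficient is an even element $\xi_{a,\lambda}\in H$, independent of $z$ by the grading. Consequently
$$\tilde W_a(z)\big|_{V_\lambda}=\xi_{a,\lambda}\;{:}\exp\Big(\sum_{k\ne0}\frac{\sigma(ak)}{\ell k}\tilde X_kz^{-k}\Big){:}\,,\tag{4.1}$$
because the right side has the same commutators and the same vacuum coefficient.

By (4.1), the vacuum coefficient of $\tilde W_1'(z)\tilde W_{-1}''(w)$ on $V_0$ is $\xi_{1,-F}'\,\xi_{-1,0}''\,e^{g\mathsf P}$, where
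$$g=-\frac1\ell\sum_{k>0}(k+2\mu Fk^3)\zeta^k,\qquad e^{g\mathsf P}=1+\big(g+\tfrac12\mathbf eg^2\big)\mathsf P .$$
For $m>0$ the operator $\tilde W_{1,m}$ kills $v_0$. By (1.1), the coefficient of $\zeta^m$ must therefore be $(\mathbf c_s+m\ell)\mathsf P$. Using $\big(\sum_{k>0}k\zeta^k\big)^2=\sum_{k>0}\frac{k^3-k}6\zeta^k$, we obtain
$$-\frac{\xi_{1,-F}\,\xi_{-1,0}}\ell\Big(m+2\mu Fm^3-\frac{\chi F}{12\ell}(m^3-m)\Big)=\mathbf c_s+m\ell\qquad(m>0).$$
This is an identity of polynomials in $m$. The constant term gives $\mathbf c_s=0$. The linear term shows that $\xi_{1,-F}\,\xi_{-1,0}$ is invertible. The cubic term then gives $2\mu=\chi/(12\ell)$. This proves part 1.

### 4.2 Uniqueness

Under the hypothesis of part 2 we have $\ell=1$, $\mu=\chi/24$ and $\tilde X=X$. The vacuum coefficient of $W_a$ on $V_{bF+\rho}$ is $e^{a\rho}/\mathsf s(a)$, which is invertible. So (4.1) gives
$$\tilde W_a=u_{a,\lambda}W_a\quad\text{on }V_\lambda$$
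for even elements $u_{a,\lambda}\in H$. Put $u_{0,\lambda}=\theta$.

Take vacuum coefficients in (1.1) for the indices $(a,m)$ and $(b,-m)$ with $m>0$, and compare with the same relation for $W$. This gives
$$u_{a,\lambda+bF}\,u_{b,\lambda}=u_{a+b,\lambda}.$$
Thus all the $u_{a,\lambda}$ are invertible and are determined by the $u_{1,\lambda}$. The relation $[\tilde W_{1,0}',\tilde W_{1,0}'']=0$, applied to $v_\lambda$, gives
$$u_{1,\lambda+F}\otimes u_{1,\lambda}=u_{1,\lambda}\otimes u_{1,\lambda+F}.$$
Hence $u_{1,\lambda+F}$ is a scalar multiple of $u_{1,\lambda}$.

By (1.2), both $[\tilde W_1(z),E_{x_\rho}(w)]$ and $[W_1(z),E_{x_\rho}(w)]$ are killed by $(z-w)^2$. Therefore $u_{1,\lambda+\rho}-u_{1,\lambda}$ annihilates the vacuum coefficient of $(z-w)^2W_1(z)E_{x_\rho}(w)$ on $V_\lambda$. By (3.6), this coefficient is an $H$-valued Laurent polynomial whose pairing with $F$ is nonzero. It is not a zero divisor, so $u_{1,\lambda+\rho}=u_{1,\lambda}$.

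We may now rescale each $V_{bF+\rho}$ by a scalar depending only on $b$, so that $u_{1,\lambda}=u$ for all $\lambda$, with $\langle u,F\rangle=1$. Then $\tilde W_a=u^aW_a$. For $x$ of root $\rho$, compute $[\tilde W_{a,m},x^{0,n}]$ using (1.2) for each of the two actions. With (2.2) this gives
$$(\rho-anF)\,\tilde x^{a,m+n}=\big(\rho+(\langle u^a,\rho\rangle-an)F\big)\,x^{a,m+n}.$$
Hence $\tilde x^{a,m}=x^{a,m}$ and $u\perp Q$.

Conversely, multiplication by such a $u$ fixes $F$ and $\mathfrak h$ by (2.2). So the stated map preserves (1.1)–(1.3). ∎

## 5. Tautological classes

We prove Theorem 1.3. It suffices to work on $V_0$, where $X_0=0$.

We have $K_S=\kappa F$ for some $\kappa\in\mathbb Q$. In case (P) this is the canonical bundle formula. In case (E) the canonical bundle is trivial up to a weight.

Lehn's formula [L], in the form recalled in [OP, §2] and used equivariantly in [D1, §6.1], is
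$$\mathfrak d=-\frac16\sum_{i+j+k=0}{:}\mathfrak q_i\mathfrak q_j\mathfrak q_k{:}(\Delta_{123})-\frac12\sum_{n>0}(n-1)\,\mathfrak q_n\mathfrak q_{-n}(\Delta_*K_S).$$
Write $\alpha(z)=\sum_{n\ne0}\alpha_nz^{-n}=\mathsf u\mathbf 1+\mathsf j+\mathsf v\theta$, where $\mathsf u,\mathsf v$ are $A$-valued and $\mathsf j$ is $N$-valued. Then
$$X=B\mathbf 1+\mathsf j+\phi\theta,\qquad B=-D\mathsf u,\qquad \phi_n=-\mathsf v_n/n .$$
In particular $D\phi=\mathsf v$. In this notation $f=\sum_{n>0}n^{-2}\tau(\mathsf v_{-n}\mathsf v_n)$, so
$$[f,\mathsf u]=\phi,\qquad [f,\mathsf j]=[f,\mathsf v]=0 .$$

The quadratic term of $\mathfrak d$ commutes with $f$. Indeed, by (2.4), the commutator of $f$ with its $n$-th summand is a multiple of $\tau\big(\mathsf o(\phi_{-n}\mathsf v_n+\mathsf v_{-n}\phi_n)\big)=0$.

The cubic term is $-\frac16\langle\mathbf 1,{:}\alpha\cup\alpha\cup\alpha{:}_0\rangle$, where the subscript denotes the coefficient of $z^0$. It equals
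$$-\tfrac12\,\tau\,{:}\,\mathsf u^2\mathsf v+\mathsf u\,(\mathsf j,\mathsf j)\,{:}_0+(\text{terms without }\mathsf u).$$
The coefficient of $z^0$ in a total derivative vanishes, so ${:}\mathsf u\phi\mathsf v{:}_0=\frac12{:}B\phi^2{:}_0$. Thus
$$\mathsf C=\tfrac12\,\tau\,{:}\,B\phi^2+\phi\,(\mathsf j,\mathsf j)\,{:}_0=\tfrac16\big\langle\theta,{:}X^{\star3}{:}_0\big\rangle.\tag{5.1}$$
Grade the Fock space by giving $\mathsf u,\mathsf j,\mathsf v$ degrees $1,0,-1$. Then $\mathsf C$ has degree $-1$, so it is nilpotent on each $H^*(S^{[n]})$.

The matrix coefficients of $W_a-1/\mathsf s(a)$ are polynomials in $a$, and their value at $a=0$ is that of $X$. Expanding the definition gives
$$W_{a,0}-\frac1{\mathsf s(a)}=\frac a2\,{:}X^{\star2}{:}_0+\frac{a^2}6\,{:}X^{\star3}{:}_0+O(a^3).$$
For $m\ne0$, Proposition 3.1 gives
$$[W_{a,0}(\theta),W_{b,m}]=-\mathsf s(am)\star W_{a+b,m},$$
which is therefore a polynomial identity in $a$ and $b$. By (5.1), its coefficient of $a^2$ is
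$$[\mathsf C,W_{b,m}]=-m\,\partial_bW_{b,m}.$$
Taylor's formula now gives $W_{a,m}=\exp\big(-\frac am\operatorname{ad}\mathsf C\big)X_m$. ∎

## 6. Quantum multiplication

### 6.1 The formula of Oberdieck and Pixton

Let $S$ be projective with a section, or let $S=T^*E$. Put $[b]=p^{b/2}-p^{-b/2}$ and let $\mathsf{pt}$ be the point class of $S$. Let $\Delta_*^{\rm odd}F$ be the part of $\Delta_*F$ lying in $H^{\rm odd}\otimes H^{\rm odd}$. Define
$$\omega_d(p)=\sum_{r\ge1}\ \sum_{\substack{b_1+\dots+b_r=0\\ b_i\ne0}}\frac1{r!}\prod_i\frac{[b_i]}{b_i}\ {:}\mathfrak q_{b_1}\cdots\mathfrak q_{b_r}(\Xi){:}\,,$$
where
$$\Xi=\sum_ib_i^2\,\mathsf{pt}_i\prod_{l\ne i}(dF)_l-\sum_{i<j}b_ib_j\,(d\,\Delta_*^{\rm odd}F)_{ij}\prod_{l\ne i,j}(dF)_l .$$
Put $e_F=-\sum_{k>0}\mathfrak q_k\mathfrak q_{-k}(\Delta_*F)$, so that $e_K=\kappa e_F$ by Lehn's formula for divisors. The two main theorems of [OP, §2] state that
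$$\mathsf Q=\sum_{k>0}\log\frac{1-p^k}{1-p}\;\mathfrak q_k\mathfrak q_{-k}(\Delta_*K_S)-\kappa\sum_{m,d\ge1}\frac{q^{md}}{md}\Big(\omega_d(p^m)+d\,[m]^2e_F\Big).\tag{6.1}$$
For $T^*E$ one reads $F=\hbar$, $\kappa=-1$ and $\mathsf{pt}=\hbar[\mathrm{pt}_E]$.

### 6.2 Casimir operators

**Lemma 6.1.** *On $V_0$ we have $\Omega_{0,k}=-\mathfrak q_k\mathfrak q_{-k}(\Delta_*K_S)$. For $d>0$,*
$$\sum_{k\in\mathbb Z}p^k\,\Omega_{d,k}=-\frac\kappa d\,\omega_d(p),$$
*and the sum is finite on each $H^*(S^{[n]})$.*

*Proof.* By (2.4),
$$\Omega_{d,k}=\kappa\,\langle\mathsf o\theta,W_{d,-k}\star W_{-d,k}\rangle .$$
For $d=0$ the rescalings that define $X_{-k}$ and $X_k$ cancel in this pairing, which proves the first claim.

Let $d>0$. We have $\mathsf o\theta\star\mathbf e=\chi\,\mathsf o^2\mathbf 1=0$, because $\mathsf o^2=0$ in the projective case and $\chi=0$ for $T^*E$. So we may calculate modulo $\mathbf e$. Applying the multiplication $H\otimes H\to H$ to (3.2) gives
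$$W_d(z)\star W_{-d}(w)\equiv-d^{-2}\,{:}\exp_\star\big(dX(z)-dX(w)\big){:}\pmod{\mathbf e}.$$
The right side is normally ordered, so only finitely many coefficients of $z^kw^{-k}$ act nontrivially on a given $H^*(S^{[n]})$.

Put $\nabla g(z)=g(p^{1/2}z)-g(p^{-1/2}z)$. Then
$$\sum_kp^k\Omega_{d,k}=-\frac\kappa{d^2}\big\langle\mathsf o\theta,{:}\exp_\star(d\nabla X){:}_0\big\rangle .$$
By Definition 2.1, the $\mathbf 1$-component of $\exp_\star(d\nabla X)$ is $e^{d\nabla\phi}\big(d\nabla B+\frac{d^2}2(\nabla\mathsf j,\nabla\mathsf j)\big)$. Pairing with $\mathsf o\theta$ applies the ring homomorphism $\varepsilon$ to this component. Hence
$$\sum_kp^k\Omega_{d,k}=-\frac\kappa d\;{:}\,e^{d\nabla X(F)}\Big(\nabla X(\mathsf o\theta)+\frac d2\langle F\cup\nabla\mathsf j,\nabla\mathsf j\rangle\Big){:}_0.\tag{6.2}$$

In both cases $\mathsf o\theta=-\mathsf{pt}$. The definition of $X$ therefore gives
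$$\nabla X(F)=\sum_{b\neq0}\frac{[b]}b\,\mathfrak q_b(F)z^b,\qquad \nabla X(\mathsf o\theta)=\sum_{b\neq0}\frac{[b]}b\,b^2\,\mathfrak q_b(\mathsf{pt})z^b .$$
Cup product with $F$ kills the odd part of $A\theta\oplus A\mathbf 1$. It also kills the even part of $N$: this part is zero for $T^*E$, and for projective $S$ it lies in $H^2$ and is orthogonal to $F$. So (2.4) gives
$$\langle F\cup\nabla\mathsf j,\nabla\mathsf j\rangle=-\sum_{b_1,b_2}[b_1][b_2]\,\mathfrak q_{b_1}\mathfrak q_{b_2}(\Delta_*^{\rm odd}F)\,z^{b_1+b_2}.$$
Expand the exponential in (6.2). The two terms in the bracket give the two sums in $\Xi$, with $r$ choices of $i$ and $\binom r2$ choices of $i<j$. The normally ordered expression in (6.2) is thus $\omega_d(p)$. ∎

*Proof of Theorem 1.4.* By Lemma 6.1, the first sum in (6.1) equals
$$-\sum_{k>0}\log(1-p^k)\,\Omega_{0,k}+\log(1-p)\,e_K .$$
The terms containing $\omega_d$ equal
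$$\sum_{d>0}\sum_{k\in\mathbb Z}\sum_{m\ge1}\frac{(q^dp^k)^m}m\,\Omega_{d,k}=-\sum_{d>0}\sum_{k\in\mathbb Z}\log(1-q^dp^k)\,\Omega_{d,k}.$$
The remaining terms are
$$-\sum_{m,d\ge1}\frac{q^{md}}m\,(p^m-2+p^{-m})\,e_K=\sum_{d\ge1}\log\frac{(1-q^dp)(1-q^dp^{-1})}{(1-q^d)^2}\;e_K .$$
Adding the three contributions proves the theorem. ∎
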